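\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\pair}[2]{\left\langle #1,#2\right\rangle}

\begin{document}

\title[Free energy and Monge-Amp\`ere mean field equations]{Optimizers of the free energy and Monge-Amp\`ere mean field equations: a proof by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Monge-Amp\`ere equation, free energy, relative entropy, variational methods
(MSC 2020: 32W20, 32Q20, 35A15)}

\begin{abstract}
We give a short proof of Berman's theorem on the existence of optimizers of the
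free energy on a compact K\"ahler manifold, the convergence of optimizing
sequences and the associated Monge-Amp\`ere mean field equation. The argument is
the direct method on the space of probability measures. At negative temperature
the required semi-continuity follows from a truncation of densities and the mixing
inequality for the entropy, with no use of exponential integrability. As a result,
properness can replace coercivity for every reference measure of finite energy,
and not only for those with an $L^{p}$ density.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the thermodynamical formalism of Berman \cite{ber}, K\"ahler-Einstein metrics
and their twisted and singular variants are obtained by optimizing a \emph{free
energy} over the probability measures on a K\"ahler manifold. This functional
extends Mabuchi's K-energy and is made of two terms, an energy and an entropy,
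both convex and lower semi-continuous. At negative temperature, which corresponds
to positive Ricci curvature, they enter with opposite signs. It is then not clear
that a weak limit of an optimizing sequence is an optimizer.

The usual remedy is a uniform exponential integrability estimate for the
potentials along the sequence. The purpose of this paper is to show that no such
estimate is needed. A measure of bounded entropy splits into a part with bounded
density and a part of small mass. The energy is continuous on the first part, and
the second part is controlled by the mere fact that the free energy is bounded.

\subsection{General setup}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$. We
write $\cE^{1}$ for the space of $\omega$-psh functions of finite energy and
\[
\MA(u):=\frac{(\omega+dd^{c}u)^{n}}{\int_{X}\omega^{n}}
\]
for the Monge-Amp\`ere measure of $u\in\cE^{1}$. The image of $\MA$ is the space
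$E_{1}$ of probability measures $\mu$ whose pluricomplex energy $E(\mu)$ is finite.
The \emph{potential} of $\mu\in E_{1}$ is the unique $u_{\mu}\in\cE^{1}$ with
$\MA(u_{\mu})=\mu$ and $\sup_{X}u_{\mu}=0$. These notions are recalled in Section
\ref{sec:functionals}. A reference measure $\mu_{0}\in E_{1}$ and a real number
$\beta\neq0$, the inverse temperature, are fixed throughout.

\subsubsection*{The mean field equation and the free energy}

We look for $u\in\cE^{1}$ such that
\begin{equation}
\MA(u)=\frac{e^{\beta u}\mu_{0}}{Z(u)},\qquad Z(u):=\int_{X}e^{\beta u}\mu_{0},\label{eq:mf}
\end{equation}
the finiteness of $Z(u)$ being part of the requirement. The corresponding free
energy is
\[
F_{\beta}(\mu):=E(\mu)+\frac{1}{\beta}D(\mu),\qquad\mu\in E_{1},
\]
where $D$ is the entropy relative to $\mu_{0}$. The functional $\beta F_{\beta}$
is called \emph{proper} if $\beta F_{\beta}(\mu)\to\infty$ as $E(\mu)\to\infty$,
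and \emph{coercive} if $\beta F_{\beta}\geq\delta E-C$ for some $\delta,C>0$.

\subsection{The main result}

\begin{thm}
\label{thm:main}Let $\mu_{0}$ be any probability measure of finite energy on
$(X,\omega)$.
\begin{itemize}
\item[(i)] If $\beta>0$, then $F_{\beta}$ has exactly one minimizer in $E_{1}$,
and every minimizing sequence converges weakly to it. Its potential solves
\eqref{eq:mf} and is the only solution up to an additive constant.
\item[(ii)] If $\beta<0$, then the potential of every maximizer of $F_{\beta}$ in
$E_{1}$ solves \eqref{eq:mf}.
\item[(iii)] If $\beta<0$ and $\beta F_{\beta}$ is proper, then $F_{\beta}$
attains its supremum, and every maximizing sequence has a subsequence converging
weakly to a maximizer. This applies in particular when $\beta F_{\beta}$ is
coercive, which happens if and only if $F_{\beta-\delta}$ is bounded from above
for some $\delta>0$.
\end{itemize}
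\end{thm}

This is \cite[Theorem 1.2]{ber}, with one improvement. There, (iii) is proved
under coercivity for general $\mu_{0}$, and under properness only when $\mu_{0}$
has an $L^{p}$ density with respect to a volume form, for some $p>1$. To our
knowledge, the statement under properness for general $\mu_{0}$ has not appeared
before.

\subsection{Relation to earlier work}

The proof in \cite{ber} goes through the Ding type functional
$\cG_{\beta}=\cE-\beta^{-1}\log Z$ on $\cE^{1}$, where $\cE$ is the Aubin-Mabuchi
functional. For $\beta<0$, a duality theorem turns the bound on $F_{\beta-\delta}$
into a Moser-Trudinger inequality. A continuity lemma for exponential integrals
then gives a maximizer of $\cG_{\beta}$, and the equation is derived from the
differentiability theorem for psh envelopes of Berman-Boucksom \cite{bb}. The
proper case also uses the vanishing of Lelong numbers in $\cE^{1}$ and Zeriahi's
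uniform version of Skoda's theorem \cite{ze}.

Berman-Boucksom-Eyssidieux-Guedj-Zeriahi later proved that sets of bounded entropy
are compact in the strong topology \cite[Theorem 2.17]{bbegz}. This yields
semi-continuity directly on the space of measures, and is the closest precedent
for our approach. It gives more than Theorem \ref{thm:main} requires, but it rests
on the same integrability theorems and is stated for tame reference measures,
those with $L^{p}$ density on a resolution. For the link between coercivity and
semi-continuity on Fano manifolds, in a coupled setting, see also Aoi-Nakamura
\cite{an}.

The proof below uses neither $\cG_{\beta}$ nor any of the results just listed.
Besides basic properties of $\omega$-psh functions, of $\cE$ and of $D$, we quote
only the theorem which defines the potential $u_{\mu}$ (Theorem \ref{thm:pot}).
That theorem is not elementary, and its proof in \cite{bbgz} does use envelopes.
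However, it is needed to state Theorem \ref{thm:main} and is also an input to the
earlier proofs. From there the argument has two steps, both proved in full.
\begin{itemize}
\item Energies and potentials converge along weakly convergent sequences dominated
by a measure of finite energy (Proposition \ref{prop:dom}). For both signs of
$\beta$ this gives \eqref{eq:mf} as the Euler-Lagrange equation of $F_{\beta}$.
\item If $\beta<0$ and $\beta F_{\beta}$ is bounded from below, then it is lower
semi-continuous on sets of bounded energy (Theorem \ref{thm:lsc}).
\end{itemize}
The first step is of a known type. Stability under domination goes back to
Cegrell-Ko\l{}odziej \cite{ck}; see Dinew-Hiep \cite{dh} for compact manifolds.
The estimate behind it, Lemma \ref{lem:approx}, is a qualitative form of estimates
in \cite{bbgz,bbegz,bj}. We obtain it from Taylor's formula for a polynomial in one
variable, instead of integration by parts and the Cauchy-Schwarz inequality.

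The second step is the main new point. The mixing inequality that it uses is
classical in statistical mechanics \cite{rr}, and has been combined with
truncation to prove convergence theorems for quantum entropies \cite{sh}.
Estimating the uncontrolled part of a minimizing sequence by the infimum itself is
a familiar device from concentration-compactness \cite{li}.

\subsection*{Organization}

Section \ref{sec:functionals} states the background and proves what we need about
energy and entropy. Theorem \ref{thm:main} is proved in Section \ref{sec:mf}. That
section ends with the duality theorem of \cite{ber}, which is recovered in a few
lines but plays no role in the proof.

\subsection*{Notational remark}

We write $\pair{u}{\mu}:=\int_{X}u\,\mu$. The space $\cM_{1}$ of probability
measures on $X$ carries the weak topology, in which it is compact and metrizable.
Inequalities between measures are preserved under weak limits. We abbreviate lower
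and upper semi-continuous to lsc and usc.

\section{Functionals on potentials and on probability measures}\label{sec:functionals}

\subsection{The space $\PSH(X,\omega)$ and the functional $\cE$}\label{sub:psh}

The space $\PSH(X,\omega)$ consists of the usc integrable functions $u$ with
$\omega+dd^{c}u\geq0$, and carries the $L^{1}(X)$-topology. We call $u$
\emph{normalized} if $\sup_{X}u=0$. For smooth $u$ the Aubin-Mabuchi functional is
\[
\cE(u):=\frac{1}{(n+1)\int_{X}\omega^{n}}\sum_{k=0}^{n}\int_{X}u\,(\omega+dd^{c}u)^{k}\wedge\omega^{n-k}.
\]
In general $\cE(u)$ is the infimum of $\cE(v)$ over smooth $\omega$-psh functions
$v\geq u$, and $\cE^{1}:=\{\cE>-\infty\}$. On $\cE^{1}$ the non-pluripolar product
defines $\MA(u)$ as a probability measure. We use the following standard facts;
see \cite{gz1,bk} for (A), and \cite[Section 2]{bbgz} and \cite[Section 1]{bbegz}
for (B) and (C).
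\begin{itemize}
\item[(A)] The normalized functions form a compact subset of $\PSH(X,\omega)$. If
$u_{j}\to u$ in $\PSH(X,\omega)$, then $\limsup_{j}u_{j}\leq u$ at every point.
Every $\omega$-psh function is a decreasing limit of smooth ones.
\item[(B)] The functional $\cE$ is concave, non-decreasing and usc, with $\cE(0)=0$
and $\cE(u+c)=\cE(u)+c$ for constants $c$.
\item[(C)] For $u,v\in\cE^{1}$, the function $t\mapsto\cE((1-t)v+tu)$ on $[0,1]$ is
a polynomial of degree at most $n+1$. Its derivative at $t=0$ is
$\pair{u-v}{\MA(v)}$.
\end{itemize}

\subsection{The energy $E(\mu)$ and the potential of a measure}

The pluricomplex energy of $\mu\in\cM_{1}$ is
\begin{equation}
E(\mu):=\sup_{u\in\cE^{1}}\bigl(\cE(u)-\pair{u}{\mu}\bigr)\in[0,\infty],\label{eq:E}
\end{equation}
and $E_{1}:=\{E<\infty\}$. By (A) and (B) the supremum may be restricted to
normalized functions, or to smooth ones. In particular, $E$ is convex and lsc on
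$\cM_{1}$. It is also clear from \eqref{eq:E} that $\cE^{1}\subset L^{1}(\mu)$ when
$\mu\in E_{1}$.

\begin{thm}[{\cite[Theorem A]{bbgz}; see also \cite{gz2}}]
\label{thm:pot}A probability measure $\mu$ has finite energy if and only if
$\mu=\MA(u)$ for some $u\in\cE^{1}$. In that case the solutions $u\in\cE^{1}$ are
exactly the maximizers in \eqref{eq:E}, and any two of them differ by a constant.
\end{thm}

As in the introduction, $u_{\mu}$ denotes the normalized solution.

\subsection{Dominated convergence for the energy}

We first show that integration against a measure of finite energy is close to
integration against a smooth form.

\begin{lem}
\label{lem:approx}Let $\rho\in E_{1}$ and $\epsilon>0$. There is a continuous
affine function $\ell$ on $L^{1}(X)$ such that
\[
\left|\pair{u}{\rho}-\ell(u)\right|\leq\epsilon\,(1+|\cE(u)|)
\]
for all normalized $u\in\cE^{1}$.
\end{lem}

\begin{proof}
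Put $\phi:=u_{\rho}$. The functional
\[
\Phi(v):=E(\rho)-\cE(v)+\pair{v}{\rho}
\]
is convex and non-negative on $\cE^{1}$, and it vanishes at $\phi$. Given
$s\in(0,1)$, use (A) to choose a smooth $\omega$-psh function $\psi\geq\phi$ with
$\pair{\psi-\phi}{\rho}\leq s^{2}$. Since $\MA(\psi)$ is a smooth form,
\[
\ell(u):=\pair{\psi}{\rho}+\pair{u-\psi}{\MA(\psi)}
\]
is continuous on $L^{1}(X)$. For a normalized $u\in\cE^{1}$ and $t\in[0,1]$, set
\[
p(t):=\Phi((1-t)\psi+tu),\qquad q(t):=\Phi((1-t)\phi+tu).
\]
By (C) these are polynomials of degree at most $n+1$, with
\[
p'(0)=\pair{u}{\rho}-\ell(u),\qquad q(0)=q'(0)=0.
\]
Since $\cE$ is non-decreasing, $0\leq p\leq q+s^{2}$. Since $u\leq0$, we have
$p(1)=q(1)\leq E(\rho)+|\cE(u)|$. By convexity, $p$ and $q$ therefore take their
values in $[0,K]$, where $K:=1+E(\rho)+|\cE(u)|$.

The polynomials of degree at most $n+1$ form a finite dimensional space, so
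$|p''|,|q''|\leq c_{n}K$ on $[0,1]$, with $c_{n}$ depending only on $n$. Taylor's
formula for $q$ gives $q(s)\leq\frac{1}{2}c_{n}Ks^{2}$. Hence both $p(0)$ and
$p(s)$ lie in $[0,s^{2}+\frac{1}{2}c_{n}Ks^{2}]$. Taylor's formula for $p$ now gives
\[
s\,|p'(0)|\leq|p(s)-p(0)|+\tfrac{1}{2}c_{n}Ks^{2}\leq(1+c_{n}K)s^{2}.
\]
It remains to take $s$ so small that $s\,(1+c_{n}+c_{n}E(\rho))\leq\epsilon$.
\end{proof}

\begin{prop}
\label{prop:dom}Let $\rho\in E_{1}$ and $A\geq1$. Every probability measure
$\mu\leq A\rho$ has finite energy. If $\mu_{j}\to\mu$ in $\cM_{1}$ and
$\mu_{j}\leq A\rho$ for all $j$, then
\[
E(\mu_{j})\to E(\mu)\qquad\text{and}\qquad u_{\mu_{j}}\to u_{\mu}\ \text{ in }L^{1}(\rho).
\]
\end{prop}

\begin{proof}
\emph{Step one: an energy bound.} Apply Lemma \ref{lem:approx} with
$\epsilon=1/(2A)$. By (A), $\ell$ is bounded on normalized functions. Hence there
is a constant $C$ such that
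\[
\cE(u)-\pair{u}{\mu}\leq\cE(u)-A\pair{u}{\rho}\leq\tfrac{1}{2}\cE(u)+C
\]
for all normalized $u\in\cE^{1}$ and all probability measures $\mu\leq A\rho$. As
$\cE(u)\leq0$, we get $E(\mu)\leq C$. Taking $u=u_{\mu}$ and using $E(\mu)\geq0$,
we also get $\cE(u_{\mu})\geq-2C$.

\emph{Step two: compactness in $L^{1}(\rho)$.} Put $u_{j}:=u_{\mu_{j}}$. It is
enough to show that every subsequence has a further subsequence along which the
conclusions hold. So by (A) we may assume that $u_{j}\to v$ in $L^{1}(X)$, with $v$
normalized. Then $\cE(v)\geq-2C$ by (B). On the set of normalized functions with
$\cE\geq-2C$, Lemma \ref{lem:approx} exhibits $\pair{\cdot}{\rho}$ as a uniform
limit of continuous functions. Thus $\pair{u_{j}-v}{\rho}\to0$.

The positive parts $(u_{j}-v)_{+}$ are bounded by $|v|\in L^{1}(\rho)$, and by (A)
they tend to zero wherever $v$ is finite. By Lebesgue's theorem,
\[
\pair{|u_{j}-v|}{\rho}=2\pair{(u_{j}-v)_{+}}{\rho}-\pair{u_{j}-v}{\rho}\to0.
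\]

\emph{Step three: identification of the limit.} All the $\mu_{j}$, and $\mu$, are
bounded by $A\rho$. Hence $\pair{u_{j}-v}{\mu_{j}}\to0$. Approximating $v$ in
$L^{1}(\rho)$ by continuous functions also shows that
$\pair{v}{\mu_{j}}\to\pair{v}{\mu}$. Now
$E(\mu_{j})=\cE(u_{j})-\pair{u_{j}}{\mu_{j}}$, while $E$ is lsc and $\cE$ is usc, so
\[
E(\mu)\leq\liminf_{j}E(\mu_{j})\leq\limsup_{j}E(\mu_{j})\leq\cE(v)-\pair{v}{\mu}\leq E(\mu).
\]
Therefore $E(\mu_{j})\to E(\mu)$, and $v=u_{\mu}$ by Theorem \ref{thm:pot}.
\end{proof}

Berman's formula for the derivative of $E$ \cite[Section 2.4]{ber} is an immediate
consequence.

\begin{cor}
\label{cor:deriv}Let $\mu,\nu\in E_{1}$ and $\mu^{t}:=(1-t)\mu+t\nu$. Then
\[
\lim_{t\to0^{+}}\frac{E(\mu^{t})-E(\mu)}{t}=-\pair{u_{\mu}}{\nu-\mu}.
\]
\end{cor}

\begin{proof}
Using $u_{\mu}$ as a competitor in \eqref{eq:E} for $\mu^{t}$, and $u_{\mu^{t}}$ as
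a competitor for $\mu$, we find
\[
-\pair{u_{\mu}}{\nu-\mu}\leq\frac{E(\mu^{t})-E(\mu)}{t}\leq-\pair{u_{\mu^{t}}}{\nu-\mu}.
\]
Apply Proposition \ref{prop:dom} with $\rho=(\mu+\nu)/2$ and $A=2$.
\end{proof}

\subsection{The relative entropy $D(\mu)$}

For $\mu\in\cM_{1}$ one sets $D(\mu):=\int_{X}f\log f\,\mu_{0}$ if $\mu=f\mu_{0}$,
and $D(\mu):=\infty$ if $\mu$ is not absolutely continuous with respect to
$\mu_{0}$. The functional $D$ is convex and lsc \cite[Section 6.2]{dz}. By Jensen's
inequality, the entropy of one probability measure relative to another is
non-negative, and vanishes only when the two coincide.

The entropy is also concave up to a small error. For $\nu,\nu'\in\cM_{1}$ and
$0<t<1$, the \emph{mixing inequality} says that
\begin{equation}
D((1-t)\nu+t\nu')\geq(1-t)D(\nu)+tD(\nu')-h(t),\label{eq:mix}
\end{equation}
where $h(t):=-t\log t-(1-t)\log(1-t)$ tends to zero with $t$. Indeed, if the left
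side is finite, then $(1-t)\nu$ and $t\nu'$ have densities $a$ and $b$ with respect
to $\mu_{0}$, and it suffices to integrate
$(a+b)\log(a+b)\geq a\log a+b\log b$.

Finally, we need the Gibbs variational principle, restricted to $E_{1}$.

\begin{lem}
\label{lem:gibbs}For $u\in\cE^{1}$,
\[
\inf_{\nu\in E_{1}}\bigl(D(\nu)-\beta\pair{u}{\nu}\bigr)=-\log Z(u)\in[-\infty,\infty).
\]
A measure $\nu\in E_{1}$ attains the infimum if and only if $Z(u)<\infty$ and
$\nu=e^{\beta u}\mu_{0}/Z(u)$.
\end{lem}

\begin{proof}
Recall that $u$ is integrable with respect to every measure in $E_{1}$, including
$\mu_{0}$. Put $g_{k}:=\min(\beta u,k)$, $Z_{k}:=\int_{X}e^{g_{k}}\mu_{0}>0$ and
$\nu_{k}:=e^{g_{k}}\mu_{0}/Z_{k}$. Then $\nu_{k}\in E_{1}$ by Proposition
\ref{prop:dom}, and
\[
D(\nu_{k})-\beta\pair{u}{\nu_{k}}=\pair{g_{k}-\beta u}{\nu_{k}}-\log Z_{k}\leq-\log Z_{k}.
\]
Since $Z_{k}$ increases to $Z(u)$, the infimum is at most $-\log Z(u)$. If
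$Z(u)=\infty$, it equals $-\infty$ and is not attained. If $Z(u)<\infty$, then
$D(\nu)-\beta\pair{u}{\nu}+\log Z(u)$ is the entropy of $\nu$ relative to
$e^{\beta u}\mu_{0}/Z(u)$. It is thus non-negative, and zero exactly when these two
measures agree.
\end{proof}

\section{The free energy and the mean field equation}\label{sec:mf}

To treat both signs of $\beta$ together, we minimize
\[
H:=\beta F_{\beta}=D+\beta E\colon E_{1}\to(-\infty,\infty].
\]
Its infimum $m$ satisfies $m\leq H(\mu_{0})=\beta E(\mu_{0})<\infty$.

\begin{prop}
\label{prop:EL}If $\mu$ minimizes $H$ on $E_{1}$, then $u_{\mu}$ solves
\eqref{eq:mf}.
\end{prop}

\begin{proof}
Since $m<\infty$, we have $D(\mu)<\infty$. Let $\nu\in E_{1}$ and
$\mu^{t}:=(1-t)\mu+t\nu$. By minimality and the convexity of $D$,
\[
0\leq\frac{H(\mu^{t})-H(\mu)}{t}\leq D(\nu)-D(\mu)+\beta\,\frac{E(\mu^{t})-E(\mu)}{t}.
\]
Letting $t\to0^{+}$, we obtain from Corollary \ref{cor:deriv} that
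\[
D(\mu)-\beta\pair{u_{\mu}}{\mu}\leq D(\nu)-\beta\pair{u_{\mu}}{\nu}.
\]
As $\nu$ is arbitrary, Lemma \ref{lem:gibbs} shows that $Z(u_{\mu})<\infty$ and
$\mu=e^{\beta u_{\mu}}\mu_{0}/Z(u_{\mu})$.
\end{proof}

\subsection{Positive temperature: $\beta>0$}

In this case $H$, extended by $\infty$ outside $E_{1}$, is lsc on $\cM_{1}$,
because $D$ and $E$ are. Uniqueness will come from the following converse to
Proposition \ref{prop:EL}.

\begin{prop}
\label{prop:unique}If $\beta>0$ and $u\in\cE^{1}$ solves \eqref{eq:mf}, then
$\MA(u)$ is the unique minimizer of $H$.
\end{prop}

\begin{proof}
For $\nu\in E_{1}$, the definition \eqref{eq:E} and Lemma \ref{lem:gibbs} give
\[
H(\nu)\geq\beta\cE(u)+D(\nu)-\beta\pair{u}{\nu}\geq\beta\cE(u)-\log Z(u).
\]
Both inequalities are equalities for $\nu=\MA(u)$, and the second is strict for
every other $\nu$.
\end{proof}

\subsection{Negative temperature: $\beta<0$}

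Now $\beta E$ is usc rather than lsc, but it is also concave. Together with the
mixing inequality, this shows that removing a small amount of mass from a measure
cannot increase $H$ by much.

\begin{lem}
\label{lem:remove}Assume that $\beta<0$ and $m>-\infty$. Let $\mu\in E_{1}$,
$\nu\in\cM_{1}$ and $t\in(0,1)$ satisfy $(1-t)\nu\leq\mu$. Then $\nu\in E_{1}$ and
\[
H(\mu)\geq(1-t)H(\nu)+tm-h(t).
\]
\end{lem}

\begin{proof}
Write $\mu=(1-t)\nu+t\nu'$ with $\nu'\in\cM_{1}$. Both $\nu$ and $\nu'$ are bounded
by multiples of $\mu$, so they lie in $E_{1}$ by Proposition \ref{prop:dom}. The
concavity of $\beta E$ and \eqref{eq:mix} give
$H(\mu)\geq(1-t)H(\nu)+tH(\nu')-h(t)$, and $H(\nu')\geq m$.
\end{proof}

\begin{thm}
\label{thm:lsc}Assume that $\beta<0$ and $m>-\infty$. If $\mu_{j}\to\mu$ in
$\cM_{1}$ and $\sup_{j}E(\mu_{j})<\infty$, then $\mu\in E_{1}$ and
\[
H(\mu)\leq\liminf_{j}H(\mu_{j}).
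\]
\end{thm}

\begin{proof}
Since $E$ is lsc, $\mu\in E_{1}$. Passing to a subsequence, we may assume that the
numbers $H(\mu_{j})$ are finite and converge to some $L<\infty$. Then
$D(\mu_{j})=H(\mu_{j})-\beta E(\mu_{j})$ is bounded by a constant $C$, and we can
write $\mu_{j}=f_{j}\mu_{0}$.

By Proposition \ref{prop:dom} and the semi-continuity of $D$, the functional $H$ is
lsc on $\{\nu\in\cM_{1}:\nu\leq A\rho\}$ for every $\rho\in E_{1}$ and $A\geq1$. We
use this twice, first with $\rho=\mu_{0}$ and then with $\rho=\mu$.

\emph{Step one: truncation.} Fix $t\in(0,1/2)$. Since $x\log x\geq-1$, we have
$\mu_{j}\{f_{j}>M\}\leq(C+1)/\log M$ for $M>1$. Choose $M$, independent of $j$, so
that this bound is at most $t$, and set
\[
\nu_{j}:=\frac{\mathbf{1}_{\{f_{j}\leq M\}}\,\mu_{j}}{\mu_{j}\{f_{j}\leq M\}}\in\cM_{1}.
\]
Then $(1-t)\nu_{j}\leq\mu_{j}$ and $\nu_{j}\leq2M\mu_{0}$. By the first inequality
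and Lemma \ref{lem:remove},
\[
H(\mu_{j})\geq(1-t)H(\nu_{j})+tm-h(t).
\]
Let $\nu^{t}$ be a weak limit point of $(\nu_{j})$. The bound
$\nu_{j}\leq2M\mu_{0}$ lets us pass to the limit along a subsequence, which gives
\begin{equation}
(1-t)\nu^{t}\leq\mu,\qquad L\geq(1-t)H(\nu^{t})+tm-h(t).\label{eq:limit}
\end{equation}

\emph{Step two: removing the truncation.} The measure $\mu-(1-t)\nu^{t}$ is
positive and has mass $t$. Hence $\nu^{t}\to\mu$ as $t\to0$, and $\nu^{t}\leq2\mu$.
It follows that $\liminf_{t\to0}H(\nu^{t})\geq H(\mu)$. Letting $t\to0$ in
\eqref{eq:limit} gives $L\geq H(\mu)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

(i) The functional $H$ is lsc on the compact space $\cM_{1}$ and $m<\infty$. So
minimizers exist, they lie in $E_{1}$, and every limit point of a minimizing
sequence is one of them. By Proposition \ref{prop:EL}, the potential of a minimizer
solves \eqref{eq:mf}. By Proposition \ref{prop:unique}, the minimizer $\mu$ is then
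unique, so the whole sequence converges to it. The same proposition shows that
every solution $u$ satisfies $\MA(u)=\mu$, so $u-u_{\mu}$ is constant.

(ii) For $\beta<0$ the maximizers of $F_{\beta}$ are the minimizers of $H$, so this
is Proposition \ref{prop:EL}.

(iii) By properness, $E$ is bounded by a constant $C$ on the set
$S:=\{H\leq H(\mu_{0})+1\}$. On $S$ we have $H\geq\beta E\geq\beta C$, so
$m>-\infty$. A minimizing sequence for $H$ eventually lies in $S$, and it has a
weakly convergent subsequence. By Theorem \ref{thm:lsc}, the limit $\mu$ belongs to
$E_{1}$ and satisfies $H(\mu)\leq m$. Thus $\mu$ maximizes $F_{\beta}$. Finally,
coercivity implies properness, and the stated equivalence follows from the identity
$(\beta-\delta)F_{\beta-\delta}=\beta F_{\beta}-\delta E$.\qed

\subsection{Complement: duality with the Ding functional}

For completeness we also recover \cite[Theorem 1.1]{ber}. Let
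\[
\cG_{\beta}(u):=\cE(u)-\frac{1}{\beta}\log Z(u),\qquad J(u):=\pair{u}{\MA(0)}-\cE(u),
\]
and call $\beta\cG_{\beta}$ coercive if $\beta\cG_{\beta}\geq\delta J-C$ on
$\cE^{1}$ for some $\delta,C>0$. The argument is Berman's, with Lemma
\ref{lem:gibbs} in place of Legendre duality on $C^{0}(X)$. Its last part uses the
classical inequalities $E(\MA(u))\leq nJ(u)$ \cite[Section 1]{bbegz} and
$J(tu)\leq t^{1+1/n}J(u)$ for $0<t<1$ \cite{di}. The latter extends from smooth
functions to $\cE^{1}$ by decreasing approximation.

\begin{cor}
Let $\beta<0$. Then $\sup_{E_{1}}F_{\beta}=\sup_{\cE^{1}}\cG_{\beta}$. For
$u\in\cE^{1}$ we have $F_{\beta}(\MA(u))\leq\cG_{\beta}(u)$, with equality exactly
when $u$ solves \eqref{eq:mf}. Moreover, $\beta F_{\beta}$ is coercive if and only
if $\beta\cG_{\beta}$ is.
\end{cor}

\begin{proof}
Put $\Psi(u,\nu):=\cE(u)-\pair{u}{\nu}+D(\nu)/\beta$ on $\cE^{1}\times E_{1}$. Then
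$F_{\beta}=\sup_{u}\Psi$ by \eqref{eq:E}, and $\cG_{\beta}=\sup_{\nu}\Psi$ by Lemma
\ref{lem:gibbs}, so the two suprema agree. By Theorem \ref{thm:pot},
$F_{\beta}(\MA(u))=\Psi(u,\MA(u))\leq\cG_{\beta}(u)$, and the equality case is that
of Lemma \ref{lem:gibbs}.

This inequality and $E(\MA(u))\leq nJ(u)$ show that coercivity passes from
$\beta\cG_{\beta}$ to $\beta F_{\beta}$. Conversely, if $\beta F_{\beta}$ is
coercive, then $F_{\beta/t}\leq C$ for some $t\in(0,1)$, and hence
$\cG_{\beta/t}\leq C$. Therefore
\[
\cG_{\beta}(u)=\frac{\cG_{\beta/t}(tu)+J(tu)}{t}-J(u)\leq\frac{C}{t}-(1-t^{1/n})J(u).\qedhere
\]
\end{proof}

\end{document}
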